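\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{thm-restate}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}

\begin{document}

\title{\textbf{Two Random Edges per Vertex Leave Only\\ $O(n)$ Inter-Component Edges}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In $k$-out sampling, every vertex of an $n$-vertex simple graph keeps $k$
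random incident edges, and we ask how many edges of the graph join different
components of the sample. Holm, King, Thorup, Zamir and Zwick (FOCS 2019)
showed that the expected number is $O(n/k)$ when $k\ge c\log n$. They
conjectured that this holds for smaller $k$ as well, possibly for every
$k\ge2$. The bound cannot be improved, and it is false for $k=1$.

We prove the conjecture for every $k\ge2$. In fact, a linear bound holds even
if each vertex keeps one random edge, and keeps a second one only with a fixed
probability $\eps>0$. Both results extend to weighted graphs.

The proof has two ingredients, modelled on the analysis of the Karger--Stein
algorithm by Gupta, Lee and Li. One is a differential inequality for a version
of the sampling driven by exponential clocks. The other is a linear extremal
bound for the light cuts that the sample crosses exactly once.
\end{abstract}

\section{Introduction}

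We study \emph{$k$-out sampling}: given a simple graph $G=(V,E)$ on $n$
vertices and an integer $k$, every vertex independently keeps $k$ of its
incident edges, chosen uniformly at random (or all of them, if it has fewer).
An edge of $G$ is \emph{inter-component} if its endpoints lie in different
connected components of the sample. These are the edges that remain when the
sample is contracted, so their number measures the work left for a
connectivity algorithm that starts by sampling. If instead each edge is kept
independently with probability $p$, the sampling lemma of Karger, Klein and
Tarjan~\cite{KKT95} bounds the expected number by $n/p$. This says nothing when
the sample has only $n$ edges on average. Early work on $k$-out sampling
concerned complete and dense graphs, where the sample is connected with high
probability already for $k=2$~\cite{FF82,FJ17}. Holm, King, Thorup, Zamir and
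Zwick~\cite{HKTZZ19} took up the question for arbitrary graphs. They
conjectured that the expected number of inter-component edges is $O(n/k)$ even
for small $k$, possibly for every $k\ge2$.

Nothing stronger can be true. If two cliques of size $n/2$ are joined by a
matching of $n/k$ edges, where $2\le k\le n/4$, then with constant probability
the sample misses the matching. For $k=1$, the complete graph has
$\Omega(n^2)$ inter-component edges in expectation. (Both examples are
standard, and we verify them in Appendix~\ref{sec:omitted}.)

The closest earlier results that we know of are the following.
\begin{enumerate}
\item Holm et al.~\cite{HKTZZ19} proved the $O(n/k)$ bound for $k\ge c\log n$,
where $c$ is a large enough constant. They applied it to find a spanning forest
by a one-way communication protocol with private randomness. Their theorem
does not cover constant $k$, which is the range used in practical connectivity
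codes~\cite{DHS20}.
\item Ghaffari, Nowicki and Thorup~\cite{GNT20} proved that a $2$-out sample of
a graph with minimum degree $\delta$ has $O(n/\delta)$ components with high
probability, and derived fast algorithms for edge connectivity. Together with
the argument of~\cite{KKT95}, this gives the conjectured bound for $k\ge3$ when
all degrees are within a constant factor of each other. For irregular graphs it
loses the ratio between the largest and smallest degree.
\end{enumerate}

We prove the conjecture for all graphs and all $k\ge2$. The proof also handles
edge weights. In a weighted graph, a \emph{pick} of a vertex is a random
incident edge, chosen with probability proportional to its weight. Let $W$ be
the sum, over all vertices, of the largest weight of an incident edge. Thus
$W\le n$ for an unweighted simple graph.

\begin{restatable}[Main]{theorem}{Main}\label{thm:main}
Let $G$ be a weighted graph whose vertices make independent picks, and let $X$
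be the total weight of the edges of $G$ that join different components of the
picked subgraph.
\begin{enumerate}
\item[(a)] If every vertex makes $k\ge2$ picks, then $\E[X]\le 10^7\,W/k$.
\item[(b)] Let $0<\eps\le1$. If every vertex makes one pick, and independently
with probability $\eps$ makes a second pick, then $\E[X]\le 10^6\,W/\eps^4$.
\end{enumerate}
\end{restatable}

We have not optimized the constants or the exponent of $\eps$. The theorem has
the following two consequences for simple graphs.

\begin{corollary}[The $k$-out Conjecture]\label{cor:conj}
For every simple graph on $n$ vertices and every $k\ge2$, a random $k$-out
sample leaves $O(n/k)$ inter-component edges in expectation.
\end{corollary}

This removes the assumption $k\ge c\log n$ from~\cite{HKTZZ19}. By the examples
above, both the bound and the range of $k$ are best possible.

\begin{corollary}[Linear-Size Contraction]\label{cor:cut}
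Let $G$ be a connected simple graph, and fix a minimum cut with at least two
vertices on each side. Contract two independent picks of every vertex. With
probability at least $1/512$, the cut survives and only $O(n)$ edges remain.
\end{corollary}

The survival of the cut is due to~\cite{GNT20}, where a separate sparsification
step brings the number of edges down to $O(n)$. The new point is that the
contraction alone achieves this.

\subsection{Our Techniques}

Most of the paper analyzes the following continuous-time process. We compare it
with $k$-out sampling only at the end.

\begin{algorithm}
\caption{Sampling with Clocks}\label{alg:clocks}
\begin{algorithmic}[1]
\State At time $0$, every vertex makes one pick.
\State Every vertex has an independent exponential clock of rate $1$.
\State Whenever the clock of a vertex rings, the vertex makes a new pick and
restarts its clock.
\State Let $H_t$ consist of all picks made up to time $t$.
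\end{algorithmic}
\end{algorithm}

Our plan comes from the analysis of the Karger--Stein algorithm by Gupta, Lee
and Li~\cite{GLL20} (later sharpened with Harris~\cite{GHLL22}). They run random
contraction with exponential clocks and prove that only linearly many cuts are
light. A differential inequality then shows that the graph shrinks faster than
the worst-case estimate suggests. We keep this division into (i)~an analysis of
the process and (ii)~a linear extremal bound for light cuts. However, we track
edges where they track vertices, and our extremal bound is a different one that
does not use sunflowers.

For this overview, let $G$ be unweighted. Give each component of the sample a
root, and consider a pick that is a bridge pointing towards the root. The
vertex that made the pick is its \emph{tail}, and the set that it separates
from the root is its \emph{side}. Call the bridge \emph{light} if the clocks in
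the side produce picks into the rest of the component at total rate at most
$\rho$. Informally, the extremal bound is:
\begin{quote}
$(\star)$ The tails of the light bridges have $O((1+\rho)n)$ neighbors in total
on their own sides, up to a small multiple of the number of inter-component
edges.
\end{quote}

Two examples illustrate this. Suppose that $G$ is a clique and the sample is a
Hamiltonian path directed towards the root. The $i$th tail has $i-1$ neighbors
on its side, and these numbers sum to $\Theta(n^2)$. But only the first and
last $O(\rho)$ bridges are light, and they contribute $O(\rho n)$. Next,
suppose that $G$ is a chain of cliques of size $s$, with consecutive cliques
joined by a perfect matching, and that the sample crosses each matching once,
towards the root. These $n/s-1$ bridges are light for $\rho=1$. Each
contributes about $s$, so the total is again linear.

\subsubsection{Analysis of the Process.}
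Let $x(t)$ be the expected number of inter-component edges of $H_t$. When two
components merge, all edges between them stop being inter-component. So if one
component picks into another at rate more than $\rho$, the edges between the
two disappear at rate more than $\rho$. Suppose that such \emph{fast} pairs
account for a constant fraction of $x(t)$, for $\rho$ a small multiple of
$x(t)/n$. Then
\[ x'(t)\le-\Omega\big(x(t)^2/n\big), \]
which forces $x$ down to $O(n)$ in constant time, however large it was at the
start.

It remains to bound the edges between \emph{slow} pairs. Order the components
by their roots, so that every inter-component edge goes up from one endpoint
and down from the other. Take a slow edge $uy$ going up from $u$, and exchange
$y$ with a neighbor $q$ that $u$ has picked. The new sample is as likely as the
old one, and in it $uy$ is a light bridge. Now either $q$ is on the side of
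this bridge, and $(\star)$ pays for it, or $uq$ is an inter-component edge going
\emph{down} from $u$. A vertex with two picks can make this exchange in two
ways. Hence, apart from the term $(\star)$, the slow upward edges are fewer
than the downward edges by a constant factor. Since the numbers of upward and
downward edges are equal, the fast pairs must make up the difference. This
argument needs every vertex to have a pick to exchange, which is the reason for
the picks at time $0$.

The process may give a vertex more than two picks. We deal with this in
\S\ref{sec:remove}, by showing that any two vertices are at least as likely to
be connected by two picks per vertex as by $H_{2/3}$.

\subsubsection{Extremal Result.}
The difficulty in $(\star)$ is that sides are nested, so one vertex can be
counted by many tails. We assign each vertex to the smallest light side from
which few of its edges lead to the rest of the component. This divides the
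vertices into layers, and it suffices to bound the number of edges that lead
outwards from the layers. If a vertex has a quarter of its neighbors in its own
layer, then its degree is at most four times the size of the layer, and
lightness bounds the outward edges of all such vertices. Any other vertex has
far more edges to inner layers, to other components and to a few exceptional
vertices than it has outward edges. The edges to inner layers are, with few
exceptions, outward edges of those layers. So the total number of outward
edges is at most half of itself plus the terms allowed in $(\star)$.

\subsection{Preliminaries}

Let $G=(V,E,w)$ have positive weights and no loops or parallel edges. Isolated
vertices affect nothing, so we assume that there are none. Put $w(u,v)=0$ if
$uv\notin E$. We write $w(v,S):=\sum_{y\in S}w(v,y)$ and
$w(S,S'):=\sum_{v\in S}w(v,S')$, and $d(v):=w(v,V)$ is the degree of $v$. Let
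$\mu(v):=\max_y w(v,y)$ and $\mu(S):=\sum_{v\in S}\mu(v)$, so that $W=\mu(V)$.
For every vertex $v$ and set $S$,
\begin{equation}\label{eq:mu}
w(v,S)\le \mu(v)\,|S| \qquad\text{and}\qquad w(v,S)\le\mu(S).
\end{equation}
For disjoint sets $S,S'$, the \emph{rate} from $S$ to $S'$ is
\[ r(S,S'):=\sum_{v\in S}\frac{w(v,S')}{d(v)} . \]

We identify a pick of $u$ with its other endpoint, which equals $y$ with
probability $w(u,y)/d(u)$. A \emph{sample} $H$ gives each vertex a finite list
of neighbors. We view $H$ as an undirected multigraph on $V$ with one edge for
each list entry, and ``component'' always refers to this multigraph. Let $X(H)$
be the total weight of the edges of $G$ that join different components.

Take $V=\{1,\ldots,n\}$. The \emph{root} of a component $C$ is $\max C$, and
$C$ is \emph{lower} than $C'$ if $\max C<\max C'$.

\begin{definition}\label{def:bridge}
Let $u$ lie in a component $K$. An entry in the list of $u$ is a \emph{rising
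bridge} with \emph{tail} $u$ if deleting that one edge of $H$ separates $u$
from $\max K$. Its \emph{side} $S_u$ is the component of $u$ after the
deletion. The bridge and its side are \emph{$\rho$-light} if
$r(S_u,K\sm S_u)\le\rho$. We set $B_\rho(u):=w(u,S_u)$ if $u$ is the tail of a
$\rho$-light rising bridge, and $B_\rho(u):=0$ otherwise.
\end{definition}

Fix a spanning tree of each component, rooted at its largest vertex. A rising
bridge must be the tree edge from its tail to the parent of its tail, and its
side is the subtree below it. This gives the following.

\begin{fact}\label{fact:laminar}
Each vertex is the tail of at most one rising bridge. Different tails have
different sides, and any two sides are nested or disjoint. If a side $S$
satisfies $S\subsetneq S_u$, then $u\notin S$.
\end{fact}

\section{The Sampling Process}\label{sec:process}

This section proves Theorem~\ref{thm:main}, using the extremal bound
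(Theorem~\ref{thm:ext}) whose proof is in Section~\ref{sec:extremal}. Let $H_t$
be as in Algorithm~\ref{alg:clocks}, and put $x(t):=\E[X(H_t)]$. In $H_t$, the
lists of different vertices are independent. Each consists of independent
picks, and has length $j\ge1$ with probability
\[ \pi_j:=e^{-t}\,\frac{t^{j-1}}{(j-1)!} . \]

\subsection{Switching}

For a sample $H$ and $\rho>0$, define the weight between slow pairs as
\[ Y_\rho(H):=\sum w(C,C'), \]
where the sum is over the pairs of components such that $C$ is lower than $C'$
and $r(C,C')\le\rho$.

\begin{lemma}\label{lem:switch}
For $0<t\le1$ and $\rho>0$, the sample $H_t$ satisfies
\[ \E[Y_\rho]\le\Big(1-\frac t4\Big)\,\E[X]+\E\Big[\sum_{u\in V}B_\rho(u)\Big]. \]
\end{lemma}

Consider a vertex $u$ with component $C$. Let $U(u)$ be the weight from $u$ to
the components $C'$ that are higher than $C$ and satisfy $r(C,C')\le\rho$. Let
$D(u)$ be the weight from $u$ to the components lower than $C$. Then
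\[ \sum_u U(u)=Y_\rho\qquad\text{and}\qquad\sum_u D(u)=X . \]
So it is enough to prove, for each $u$, that
\begin{equation}\label{eq:local}
\E[U(u)]\le\Big(1-\frac t4\Big)\,\E[D(u)]+\E[B_\rho(u)] .
\end{equation}

Fix $u$, and condition on the lists of all other vertices. Let $P(v)$ be the
component of $v$ when the list of $u$ is empty. If $u$ has the list
$q=(q_1,\ldots,q_j)$, then its component is
\[ C(q):=P(u)\cup P(q_1)\cup\cdots\cup P(q_j), \]
and every vertex $v\notin C(q)$ has component $P(v)$. Let $y$ be one more
independent pick of $u$, which is \emph{not} added to the sample. We define
three events for the pair $(q;y)$:
\begin{align*}
\cU_j&:\quad \max P(y)>\max C(q)\ \text{ and }\ r(C(q),P(y))\le\rho;\\
\cD_j&:\quad y\notin C(q)\ \text{ and }\ \max P(y)<\max C(q);\\
\cB_j&:\quad \text{with the list $q$, the vertex $u$ is the tail of a
$\rho$-light rising bridge, and $y\in S_u$.}
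\end{align*}
Let $U_j,D_j,B_j$ be their probabilities. Given that the list of $u$ has length
$j$, the expectations of $U(u)$, $D(u)$ and $B_\rho(u)$ are $d(u)U_j$,
$d(u)D_j$ and $d(u)B_j$.

\begin{claim}\label{clm:j}
For every $j\ge1$, we have $jU_j\le D_j+B_j$.
\end{claim}
\begin{proof}
For $1\le i\le j$, let $\mathcal E_i$ be the event that $\cU_j$ holds after the
values of $q_i$ and $y$ are exchanged. Since $q_1,\ldots,q_j,y$ are independent
and identically distributed, $\Pr[\mathcal E_i]=U_j$. Writing
$S:=P(u)\cup\bigcup_{i'\ne i}P(q_{i'})$, the event $\mathcal E_i$ says that
\[ \max P(q_i)>\max\big(S\cup P(y)\big)\qquad\text{and}\qquad
r\big(S\cup P(y),P(q_i)\big)\le\rho . \]
In particular $\max P(q_i)>\max P(q_{i'})$ for all $i'\ne i$, so the events
$\mathcal E_1,\ldots,\mathcal E_j$ are disjoint.

Suppose that $\mathcal E_i$ holds, and give $u$ the list $q$. The component of
$u$ is $S\cup P(q_i)$, and its root is in $P(q_i)$. The entry $q_i$ is the only
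edge of the sample between $S$ and $P(q_i)$, and each of these sets is connected
without it. So it is a rising bridge with side $S$. It is $\rho$-light, because
$r(S,P(q_i))\le r(S\cup P(y),P(q_i))\le\rho$. If $y\in S$, then $\cB_j$ holds.
Otherwise $y$ lies in neither $S$ nor $P(q_i)$, and
$\max P(y)<\max P(q_i)$, so $\cD_j$ holds. Therefore the disjoint events
$\mathcal E_i$ are all contained in $\cD_j\cup\cB_j$.
\end{proof}

For $j=1$ this bound gains nothing, so we also compare lists of length one with
lists of length two.

\begin{claim}\label{clm:one}
We have $U_1\le B_1+D_2+B_2$.
\end{claim}
\begin{proof}
Take independent picks $q_1,q_2,y$. The event that
\[ \max P(q_1)>\max\big(P(u)\cup P(y)\big)\qquad\text{and}\qquad
r\big(P(u)\cup P(y),P(q_1)\big)\le\rho \]
has probability $U_1$. When it holds, there are three cases.
\begin{enumerate}
\item If $y\in P(u)$, then in the list $(q_1)$ the entry $q_1$ is a $\rho$-light
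rising bridge with side $P(u)$. So $(q_1;y)$ satisfies $\cB_1$.
\item If $y\notin P(u)$ and $q_2\in P(y)$, then in the list $(q_1,q_2)$ the
entry $q_1$ is a $\rho$-light rising bridge with side $P(u)\cup P(y)$. So
$(q_1,q_2;y)$ satisfies $\cB_2$.
\item If $y\notin P(u)$ and $q_2\notin P(y)$, then $y\notin C(q_1,q_2)$, and
$\max P(y)<\max P(q_1)\le\max C(q_1,q_2)$. So $(q_1,q_2;y)$ satisfies $\cD_2$.
\end{enumerate}
Adding the three probabilities gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:switch}]
Since $\pi_2=t\pi_1$, we can write $\pi_1=(1-t/4)\pi_1+\pi_2/4$. We bound $U_1$
by Claim~\ref{clm:j} in the first part and by Claim~\ref{clm:one} in the second.
Using Claim~\ref{clm:j} for all $j\ge2$ as well, we get
\[ \sum_{j\ge1}\pi_jU_j\le\Big(1-\frac t4\Big)\pi_1(D_1+B_1)
+\frac{\pi_2}4\,(B_1+D_2+B_2)+\frac12\sum_{j\ge2}\pi_j(D_j+B_j). \]
On the right, $D_1$ has coefficient $(1-t/4)\pi_1$ and $B_1$ has coefficient
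$\pi_1$. For $j\ge2$, both $D_j$ and $B_j$ have coefficient at most
$\frac34\pi_j\le(1-t/4)\pi_j$. Hence
\[ \sum_{j\ge1}\pi_jU_j\le\Big(1-\frac t4\Big)\sum_{j\ge1}\pi_jD_j
+\sum_{j\ge1}\pi_jB_j . \]
Multiplying by $d(u)$ and averaging over the other lists
gives~\eqref{eq:local}.
\end{proof}

\subsection{Decay}

We now show that the process reaches $O(W)$ in constant time.

\begin{lemma}\label{lem:decay}
For $0<\tau\le1$, we have $x(\tau)\le 175000\,W/\tau^4$.
\end{lemma}

The proof combines Lemma~\ref{lem:switch} with the precise form of $(\star)$,
which holds for every sample and involves no randomness.

\begin{restatable}[Extremal Bound]{theorem}{Ext}\label{thm:ext}
For every sample $H$, every $\rho>0$ and every $0<\eta\le1/4$,
\[ \sum_{u\in V}B_\rho(u)\le\Big(1+16\rho+\frac\rho\eta\Big)W+8\eta\,X(H). \]
\end{restatable}

\begin{proof}[Proof of Lemma~\ref{lem:decay}]
The partition of $V$ into the components of $H_t$ is a finite-state Markov
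chain. Two components $C$ and $C'$ merge at rate $r(C,C')+r(C',C)$, and their
merger reduces $X$ by $w(C,C')$. Therefore $x$ is differentiable and
nonincreasing, and for every $\rho>0$,
\begin{equation}\label{eq:deriv}
x'(t)=-\E\Big[\sum_{C\ne C'}r(C,C')\,w(C,C')\Big]
\le-\rho\;\E\big[X(H_t)-Y_\rho(H_t)\big].
\end{equation}
Here the sum is over ordered pairs of components. For the inequality, we kept
only the pairs in which $C$ is lower than $C'$ and $r(C,C')>\rho$.

For $0<t\le1$, apply Lemma~\ref{lem:switch} and then Theorem~\ref{thm:ext} with
$\eta:=t/64$. Since $16+64/t\le80/t$, we obtain
\begin{equation}\label{eq:fast}
\E\big[X(H_t)-Y_\rho(H_t)\big]\ge\frac t8\,x(t)-\Big(1+\frac{80\rho}t\Big)W .
\end{equation}

Put $\Lambda(t):=x(t)/W$. If $\Lambda(\tau)<64/\tau$, there is nothing to prove.
Otherwise, monotonicity gives $\Lambda(t)\ge32/t$ for all $t\in[\tau/2,\tau]$.
For each such $t$, choose $\rho:=t^2\Lambda(t)/2560$. Then each of $1$ and
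$80\rho/t$ is at most $t\Lambda(t)/32$, so the right side of~\eqref{eq:fast} is
at least $t\Lambda(t)W/16$. Now~\eqref{eq:deriv} becomes
\[ \Lambda'(t)\le-\frac{t^3\,\Lambda(t)^2}{40960},\qquad\text{that is,}\qquad
\Big(\frac1{\Lambda}\Big)'(t)\ge\frac{t^3}{40960} . \]
Integrating over $[\tau/2,\tau]$ gives
\[ \frac1{\Lambda(\tau)}\ge\frac{15\,\tau^4}{64\cdot40960}\ge\frac{\tau^4}{175000} .
\qedhere \]
\end{proof}

\subsection{Removing the Clocks}\label{sec:remove}

We can now complete the proof of the main result.

\Main*

Let $H^{(k)}$ be the sample in part~(a), and let $H^{(1+\eps)}$ be the sample in
part~(b). The notation is consistent when $\eps=1$. A vertex can have
arbitrarily many picks in $H_\tau$, so we cannot regard $H_\tau$ as a subgraph
of $H^{(1+\eps)}$. But $\E[X]$ depends only on the connection probabilities of
pairs of vertices, and we can compare these by changing one vertex at a time.

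\begin{lemma}\label{lem:compare}
Let $0<\eps\le1$ and $\tau:=2\eps/3$. Any two vertices $a,b$ are at least as
likely to be connected in $H^{(1+\eps)}$ as in $H_\tau$. Consequently,
$\E[X(H^{(1+\eps)})]\le x(\tau)$.
\end{lemma}
\begin{proof}
Start from $H_\tau$, and switch the vertices one at a time from the old rule (a
list of length $N=1+\mathrm{Poisson}(\tau)$) to the new rule (one pick, and a
second with probability $\eps$). The lists are independent at every stage. We
show that switching a vertex $u$ does not decrease the probability that $a$ and
$b$ are connected.

Condition on all other lists, and again let $P(v)$ be the component of $v$ when
the list of $u$ is empty. If $P(a)=P(b)$, then $a$ and $b$ are connected under
both rules. Otherwise, they are connected exactly when the component of $u$
contains both $P(a)$ and $P(b)$. Put $\alpha:=w(u,P(a))/d(u)$ and
$\beta:=w(u,P(b))/d(u)$.

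Suppose that $u\in P(a)$; the case $u\in P(b)$ is symmetric. Then $a$ and $b$
are disconnected exactly when no pick of $u$ lands in $P(b)$. This has
probability $(1-\beta)e^{-\tau\beta}$ under the old rule and
$(1-\beta)(1-\eps\beta)$ under the new one. The latter is no larger, since
$1-\eps\beta\le e^{-\eps\beta}\le e^{-\tau\beta}$.

Suppose now that $u\notin P(a)\cup P(b)$. Then one pick of $u$ must land in
$P(a)$ and another in $P(b)$. Under the new rule, this has probability exactly
$2\eps\alpha\beta$. Under the old rule, a union bound over ordered pairs of
list entries shows that the probability is at most
\[ \E[N(N-1)]\,\alpha\beta=(2\tau+\tau^2)\,\alpha\beta
\le\frac{16}9\,\eps\alpha\beta\le2\eps\alpha\beta . \]
This proves the first statement. The second follows by summing over the edges
$ab$ with weights $w(a,b)$.
\end{proof}

To pass from two picks to $k$ picks, we charge inter-component edges to
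mergers. This is the idea behind the sampling lemma of~\cite{KKT95}, here with
components weighted by their largest degree.

\begin{lemma}\label{lem:more}
For every integer $k\ge3$, we have
$(k-2)\,\E[X(H^{(k)})]\le W+2\,\E[X(H^{(2)})]$.
\end{lemma}
\begin{proof}
Define $\Phi(H):=\sum_C\max_{v\in C}d(v)$, where the sum is over components.
By~\eqref{eq:mu}, every $v\in C$ has $d(v)\le\mu(C)+w(C,V\sm C)$. Hence
$0\le\Phi(H)\le W+2X(H)$.

Let $A_u(H)$ be the weight from $u$ to the vertices $y$ that lie in other
components and have $d(y)\ge d(u)$. Then $\sum_uA_u(H)\ge X(H)$. Adding picks
never increases $\Phi$ or $A_u$.

Build $H^{(k)}$ from $H^{(2)}$ by revealing the remaining picks one at a time,
in a fixed order. Suppose that the current sample is $H$ and the next pick
belongs to $u$. With probability $A_u(H)/d(u)$, it merges two components that
each contain a vertex of degree at least $d(u)$, and then $\Phi$ drops by at
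least $d(u)$. So the expected drop in this step is at least
$\E[A_u(H)]\ge\E[A_u(H^{(k)})]$. Each vertex has $k-2$ such steps. Summing over
all steps gives $(k-2)\,\E[X(H^{(k)})]\le\E[\Phi(H^{(2)})]$, and the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:decay} and~\ref{lem:compare},
\[ \E[X(H^{(1+\eps)})]\le175000\cdot\Big(\frac3{2\eps}\Big)^4W
\le\frac{10^6\,W}{\eps^4}, \]
which is part~(b). Taking $\eps=1$ gives part~(a) for $k=2$. For $k\ge3$, we
have $k-2\ge k/3$, so Lemma~\ref{lem:more} gives
\[ \E[X(H^{(k)})]\le\frac{3\,(1+2\cdot10^6)\,W}k\le\frac{10^7\,W}k .\qedhere \]
\end{proof}

\section{Cuts and Bridges}\label{sec:extremal}

It remains to prove the extremal bound.

\Ext*

Throughout this section $H$, $\rho$ and $\eta$ are fixed, and $X:=X(H)$. Let
$\cL$ be the family of $\rho$-light sides of rising bridges. For $S\in\cL$, let
$K_S$ be the component that contains $S$.

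\subsection{Settled Vertices and Layers}

Say that $v\in S$ is \emph{settled} in $S\in\cL$ if
\[ w(v,K_S\sm S)\le\eta\,d(v). \]
Let $Q(S)$ be the set of vertices of $S$ that are not settled in $S$. Lightness
makes this set small.

\begin{lemma}\label{lem:unsettled}
For every $S\in\cL$ and every vertex $z$, we have
$w(z,Q(S))\le\mu(z)\,\rho/\eta$.
\end{lemma}
\begin{proof}
Each vertex of $Q(S)$ contributes more than $\eta$ to $r(S,K_S\sm S)$, which is
at most $\rho$. So $|Q(S)|\le\rho/\eta$, and we apply~\eqref{eq:mu}.
\end{proof}

By Fact~\ref{fact:laminar}, the members of $\cL$ that contain a given vertex
form a chain. A vertex that is settled in one of them is settled in all larger
ones. Let $V^*$ be the set of vertices that are settled in some member of
$\cL$, and for $v\in V^*$ let $S(v)$ be the smallest such member. For $S\in\cL$,
define its \emph{layer} and its \emph{inner part} by
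\[ L(S):=\{v\in V^*:S(v)=S\},\qquad I(S):=\{v\in V^*:S(v)\subsetneq S\}. \]
The layers partition $V^*$, and each $S\in\cL$ is the disjoint union
\begin{equation}\label{eq:three}
S=Q(S)\cup L(S)\cup I(S).
\end{equation}
Finally, define the \emph{outward weight} of $v\in V^*$, and its total, by
\[ m(v):=w\big(v,K_{S(v)}\sm S(v)\big),\qquad M:=\sum_{v\in V^*}m(v). \]

\subsection{Bounding the Outward Weight}

We first show that the weight from the layers to their inner parts is
essentially at most $M$.

\begin{lemma}\label{lem:inner}
We have $\sum_{v\in V^*}w\big(v,I(S(v))\big)\le M+\rho W/\eta$.
\end{lemma}
\begin{proof}
The left side is the sum of $w(v,y)$ over the pairs $v,y\in V^*$ with
$S(y)\subsetneq S(v)$. Fix $y$. Every $v$ paired with it lies in the component
$K_{S(y)}$. The vertices $v\notin S(y)$ contribute at most $m(y)$ in total. If
$v\in S(y)$, then $v$ is not settled in $S(y)$, by the minimality of $S(v)$. So
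these vertices lie in $Q(S(y))$, and by Lemma~\ref{lem:unsettled} they
contribute at most $\mu(y)\rho/\eta$. Now sum over $y$.
\end{proof}

This lets us bound $M$ in terms of itself.

\begin{lemma}\label{lem:M}
We have $M\le16\rho W+8\eta X$.
\end{lemma}
\begin{proof}
Call $v\in L(S)$ \emph{small} if $d(v)\le4\mu(L(S))$, and \emph{large}
otherwise. For the small vertices of one layer,
\[ \sum_{\text{small }v\in L(S)}m(v)\le4\mu(L(S))\sum_{v\in L(S)}
\frac{w(v,K_S\sm S)}{d(v)}\le4\rho\,\mu(L(S)). \]
The layers are disjoint, so the small vertices contribute at most $4\rho W$
to~$M$.

Now let $v\in L(S)$ be large. By~\eqref{eq:three}, the five sets $K_S\sm S$,
$L(S)$, $V\sm K_S$, $Q(S)$ and $I(S)$ partition $V$. The weight from $v$ to the
first is $m(v)\le\eta d(v)\le d(v)/4$. By~\eqref{eq:mu}, the weight from $v$ to
the second is at most $\mu(L(S))<d(v)/4$. So the other three receive at least
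$d(v)/2$, and
\[ m(v)\le\eta\,d(v)\le2\eta\,\Big(w(v,V\sm K_S)+w(v,Q(S))+w(v,I(S))\Big). \]
Sum this over all large vertices. The first terms add up to at most $2X$, since
they count only inter-component edges, each at most twice. The second terms add
up to at most $\rho W/\eta$ by Lemma~\ref{lem:unsettled}. The third terms add up
to at most $M+\rho W/\eta$ by Lemma~\ref{lem:inner}. Altogether,
\[ M\le4\rho W+2\eta\Big(2X+M+\frac{2\rho W}\eta\Big)=8\rho W+4\eta X+2\eta M . \]
Since $2\eta\le1/2$, the lemma follows.
\end{proof}

\subsection{Relating Tails and Layers}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Let $u$ range over the tails of the $\rho$-light rising bridges.
By~\eqref{eq:three},
\[ \sum_uB_\rho(u)=\sum_uw(u,Q(S_u))+\sum_uw(u,L(S_u))+\sum_uw(u,I(S_u)). \]
The first sum is at most $\rho W/\eta$ by Lemma~\ref{lem:unsettled}.

By~\eqref{eq:mu}, the second sum is at most $\sum_u\mu(L(S_u))$. Different
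tails have different sides, and hence disjoint layers, so this is at most $W$.

For the third sum, let $y\in I(S_u)$. Then $S(y)\subsetneq S_u$, so
Fact~\ref{fact:laminar} shows that $u\in K_{S(y)}\sm S(y)$. Thus the terms
$w(u,y)$ involving a fixed $y$ add up to at most $m(y)$, and the third sum is at
most $M$.

Adding the three bounds and applying Lemma~\ref{lem:M}, we conclude that
\[ \sum_uB_\rho(u)\le\frac{\rho W}\eta+W+16\rho W+8\eta X .\qedhere \]
\end{proof}

{\small
\begin{thebibliography}{HKTZZ19}

\bibitem[DHS20]{DHS20}
Laxman Dhulipala, Changwan Hong, and Julian Shun.
\newblock ConnectIt: a framework for static and incremental parallel graph
connectivity algorithms.
\newblock {\em Proceedings of the VLDB Endowment}, 14(4), 2020.

\bibitem[FF82]{FF82}
Trevor I. Fenner and Alan M. Frieze.
\newblock On the connectivity of random $m$-orientable graphs and digraphs.
\newblock {\em Combinatorica}, 2(4), 1982.

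\bibitem[FJ17]{FJ17}
Alan Frieze and Tony Johansson.
\newblock On random $k$-out subgraphs of large graphs.
\newblock {\em Random Structures \& Algorithms}, 50(2), 2017.

\bibitem[GHLL22]{GHLL22}
Anupam Gupta, David G. Harris, Euiwoong Lee, and Jason Li.
\newblock Optimal bounds for the $k$-cut problem.
\newblock {\em Journal of the ACM}, 69(1), 2022. arXiv:2005.08301.

\bibitem[GLL20]{GLL20}
Anupam Gupta, Euiwoong Lee, and Jason Li.
\newblock The Karger--Stein algorithm is optimal for $k$-cut.
\newblock In {\em STOC}, 2020. arXiv:1911.09165.

\bibitem[GNT20]{GNT20}
Mohsen Ghaffari, Krzysztof Nowicki, and Mikkel Thorup.
\newblock Faster algorithms for edge connectivity via random 2-out
contractions.
\newblock In {\em SODA}, 2020.

\bibitem[HKTZZ19]{HKTZZ19}
Jacob Holm, Valerie King, Mikkel Thorup, Or Zamir, and Uri Zwick.
\newblock Random $k$-out subgraph leaves only $O(n/k)$ inter-component edges.
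\newblock In {\em FOCS}, 2019.

\bibitem[KKT95]{KKT95}
David R. Karger, Philip N. Klein, and Robert E. Tarjan.
\newblock A randomized linear-time algorithm to find minimum spanning trees.
\newblock {\em Journal of the ACM}, 42(2), 1995.

\end{thebibliography}
}

\appendix
\section{Omitted Proofs}\label{sec:omitted}

We use below that $1-z\ge4^{-z}$ for $0\le z\le1/2$.

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
Let each vertex $v$ draw an infinite sequence of independent picks, and keep the
first $\min(k,d(v))$ distinct edges in the sequence. The kept edges form a
uniformly random set of that size, so this is $k$-out sampling. They also
include the first $k$ picks of $v$. Hence the $k$-out sample leaves at most
$X(H^{(k)})$ inter-component edges, and Theorem~\ref{thm:main}(a) applies with
$W\le n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cut}]
The first step is the calculation of~\cite{GNT20}. Let the cut have $\lambda$
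edges, of which $c(v)$ are incident to $v$. We have $c(v)\le d(v)/2$, since
otherwise moving $v$ across would give a smaller cut with both sides nonempty.
Also $d(v)\ge\lambda$ for all $v$, so $\sum_vc(v)/d(v)\le2$. Thus no pick
crosses the cut with probability
\[ \prod_v\Big(1-\frac{c(v)}{d(v)}\Big)^2\ge4^{-4}=\frac1{256} . \]
By Theorem~\ref{thm:main}(b) with $\eps=1$ and Markov's inequality, more than
$512\cdot10^6\,n$ edges remain with probability at most $1/512$. Subtracting
this from $1/256$ gives the claim.
\end{proof}

\begin{proof}[The two lower-bound examples]
Join two cliques of size $n/2$ by a matching of $\lfloor n/k\rfloor$ edges,
where $2\le k\le n/4$. Each matched vertex keeps its matching edge with
probability $2k/n\le1/2$. So the sample misses the matching with probability at
least $(1-2k/n)^{2n/k}\ge4^{-4}$, and then all matching edges are
inter-component.

For $k=1$, let $G$ be complete and put $s:=\lfloor\sqrt n\rfloor$. Fix a vertex
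$a$ and a set $F\not\ni a$ of at most $s$ vertices. Follow picks from $a$ until
a vertex repeats. The probability that this happens within $s$ steps, without
visiting $F$, is at least
\[ \sum_{i=2}^s\Big(1-\frac{2s}{n-1}\Big)^s\,\frac{i-1}{n-1}=\Omega(1). \]
Given two vertices $a\ne b$, apply this to $a$ with $F=\{b\}$. Then apply it to
$b$, with $F$ the set visited from $a$. With probability $\Omega(1)$, the two
walks end in disjoint cycles. Each component of a $1$-out sample contains
exactly one cycle, so the edge $ab$ is then inter-component. The expected number
of inter-component edges is therefore $\Omega(n^2)$.
\end{proof}

\end{document}
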